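\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}

\newcommand{\com}{\mathbin{;}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\rhs}{\mathrm{rhs}}
\newcommand{\rep}{\mathrm{rep}}
\newcommand{\CATTU}{\textit{ATT}^{\textit{U}}}
\newcommand{\CMTTRBO}{\textit{MTT}^{\textit{R}}_{\text{BO}}}
\newcommand{\CMTTUBO}{\textit{MTT}^{\textit{U}}_{\text{BO}}}
\newcommand{\MTTU}{\text{MTT}^{\text{U}}}
\newcommand{\MTTR}{\text{MTT}^{\text{R}}}
\newcommand{\Mlin}{M_{\mathrm{lin}}}
\newcommand{\tlin}{\tau_{\mathrm{lin}}}
\newcommand{\QED}{\hfill$\Box$}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newdefinition{definition}{Definition}
\newproof{proof}{Proof}

\begin{document}
\begin{frontmatter}

\title{Attributed Tree Translations and the Number of Distinct Output Subtrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

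\begin{abstract}
The output of an attributed tree transducer has only linearly many distinct
subtrees. Engelfriet conjectured that, among macro tree transducers (MTTs), this
property characterizes the attributed tree translations with regular look-around.
We disprove the conjecture, using an MTT with monadic input and one parameter.
We then show that it becomes true if the subtrees carry their origins and are
counted separately for each origin. This characterization is semantic, like the
dynamic FV property of Hashimoto and Maneth, and it is decidable. Finally, for
non-copying MTTs and for MTTs with monadic arguments, the single argument tree
demanded by the dynamic FV property can be replaced by any bounded number of trees.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Attributed tree transducers (ATTs)~\cite{Ful81} are attribute grammars that compute
trees. With regular look-around they realize the class $\CATTU$, which consists of
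the MSO definable translations from trees to directed acyclic graphs, followed by
unfolding~\cite{BE00}. Such a graph has linear size. Hence every translation in
$\CATTU$ has the property \textbf{LIN}: the number of distinct subtrees of the output
is at most a constant times the size of the input.

Macro tree transducers (MTTs)~\cite{EV85} are more powerful, and one would like to know
which of them stay within $\CATTU$. F\"ul\"op and Vogler~\cite{FV99} characterized ATTs
by a condition on the rules of an MTT. Hashimoto and Maneth~\cite{HM} characterized
$\CATTU$ by a related condition, the \emph{FV property}, and by the more liberal
\emph{dynamic FV property}. The latter says that all calls of a state on an input node
receive the same argument trees. It is not known to be decidable, and deciding it is
at least as hard as deciding equivalence of ATTs~\cite{HM}.

The natural next step would be to replace the dynamic FV property by \textbf{LIN}
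itself. Hashimoto and Maneth close their paper by asking whether every MTT with
\textbf{LIN} has a normal form with the dynamic FV property. By their main theorem, this
is equivalent to a conjecture of Engelfriet from around 2000, which Gallot, Maneth, Nakano,
and Peyrat~\cite{GMNP24} list as a major open problem: the translation of an MTT is in
$\CATTU$ if and only if it has \textbf{LIN}. The analogous statement for linear output
size and MSO definable tree translations is a theorem of Engelfriet and
Maneth~\cite{EM03}; see~\cite{GLN26} for a recent new proof.

We show that the conjecture is false (Theorem~\ref{thm:lin}). Our MTT reads a word and
outputs a list of unary numbers. Unary numbers are subtrees of one another, so
\textbf{LIN} holds. However, no equivalent transducer can exploit this sharing.
To make this precise we define the \emph{width} of a transducer, which counts the
distinct trees that it handles at one input node. The dynamic FV property implies
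bounded width, and every MTT for our translation has unbounded width.
The example uses one parameter and one binary output symbol. Both are needed:
MTTs without parameters are top-down transducers, and for monadic output the
conjecture follows from~\cite{EM03}.

Our second result repairs the conjecture. The \emph{origin} of an output node is
the input node that produces it~\cite{FMRT18}. Annotate the output with origins, and
require that each input node be the origin of the roots of only boundedly many
distinct subtrees. We prove that the MTTs with this property realize exactly $\CATTU$,
and that the property is decidable (Theorem~\ref{thm:origin}). The closest earlier
results that we know are the decision procedures, in the origin semantics, for
definability by a top-down transducer~\cite{FMRT18} and for equivalence of weakly
self-nesting MTTs~\cite{MS23}.

Without origins, the remaining candidate is that bounded width implies membership
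in $\CATTU$. We prove this for non-copying MTTs and for MTTs with monadic arguments
(Theorem~\ref{thm:width}). The second class contains our counterexample. For arbitrary
MTTs we leave the implication open.

\section{Preliminaries}

We mostly use the notation of~\cite{HM}. Thus $[k]=\{1,\dots,k\}$, and $f\com g$
applies $f$ first.

\medskip\noindent
\textbf{Trees.}\quad
$T_\Sigma$ is the set of trees over the ranked alphabet $\Sigma$. A tree $s$ has the
node set $V(s)$ and the size $|s|=|V(s)|$. Its root is $\varepsilon$, and the $i$th child
of $u$ is $ui$. We write $s[u]$ for the label of $u$ and $s/u$ for the subtree at $u$.
A tree is \emph{monadic} if all its labels have rank at most one. For a word $w$ of unary
symbols, $w(e)$ is the monadic tree that spells $w$ and ends in the leaf $e$.

\medskip\noindent
\textbf{Macro Tree Transducers.}\quad
All transducers are total and deterministic unless stated otherwise. An MTT $M$ has
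a ranked alphabet $Q$ of states with an initial state $q_0$ of rank zero, an input
alphabet $\Sigma$, and an output alphabet $\Delta$. For $q\in Q$ of rank $m$ and
$\sigma\in\Sigma$ of rank $k$ it has one rule
\[
\la q,\sigma(x_1,\dots,x_k)\ra(y_1,\dots,y_m)\to\rhs_M(q,\sigma).
\]
The right-hand side is built from $\Delta$, the \emph{parameters} $y_1,\dots,y_m$, and
symbols $\la q',x_i\ra$ that have the rank of $q'$. The tree $M_q(\sigma(s_1,\dots,s_k))$
is obtained from it by replacing, from the inside out, each
$\la q',x_i\ra(t_1,\dots,t_n)$ by $M_{q'}(s_i)[y_j\leftarrow t_j\mid j\in[n]]$.
The translation of $M$ is $M_{q_0}$. We write $\|M\|$ for the total number of nodes
of all right-hand sides.

\medskip\noindent
\textbf{Attributed Tree Transducers.}\quad
An ATT has finitely many synthesized and inherited attributes. The rules for the label
of a node $u$ define the synthesized attributes of $u$ and the inherited attributes
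of its children. Each right-hand side is a tree over $\Delta$ whose leaves may also
be inherited attributes of $u$ or synthesized attributes of its children. The
dependencies must be non-circular. The output is the value of a designated attribute
of the root.

\medskip\noindent
\textbf{Regular Look-Around and MSO Logic.}\quad
Regular \emph{look-ahead} (superscript R) is a preprocessing of the input by a
bottom-up finite state relabeling. Regular \emph{look-around} (superscript U) applies
a top-down relabeling after it. Look-around relabelings are closed under composition
and have effectively regular ranges. For an $\MTTU$ $E\com M$, all notions defined
below refer to $M$ on the trees in the range of $E$.

A \emph{term graph} is a finite acyclic graph with a root. Each vertex is either an
\emph{output vertex}, with a label $\delta\in\Delta$ of rank $k$ and $k$ ordered
successors, or a \emph{copy vertex} with one successor. The \emph{value} of an output
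vertex is $\delta$ applied to the values of its successors. The value of a copy
vertex is that of its successor. A vertex is \emph{live} if it is reachable from the root.
In a term graph \emph{over $s$}, every vertex sits at a node of $s$. Such a graph is
\emph{local} if every edge joins vertices at equal or adjacent nodes.

An \emph{MSO term graph transduction} defines a term graph over $s$ without copy
vertices, with a bounded number of vertices at each node, by monadic second-order
formulas on $s$. It outputs the value of the root. Bloem and Engelfriet~\cite{BE00}
proved that these transductions realize exactly $\CATTU$.

\medskip\noindent
\textbf{Configurations.}\quad
We use the pushdown view of MTTs~\cite{EV86}. A \emph{configuration} of $M$ at the node
$u=i_1\cdots i_k$ of $s$ is a sequence $\gamma=(v_0,\dots,v_k)$ with the following
properties. Each $v_l$ is a node of $\rhs_M(q_l,s[i_1\cdots i_l])$, and for $l<k$ its
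label is $\la q_{l+1},x_{i_{l+1}}\ra$. We call $q_k$ the \emph{state} of $\gamma$, and the
label of $v_k$ the \emph{label} of $\gamma$. The configurations are the vertices of a
graph $G_M(s)$ with root $(\varepsilon)$:
\begin{itemize}
\item If the label is in $\Delta$, then $\gamma$ is an output vertex. Its $j$th
successor is $(v_0,\dots,v_{k-1},v_kj)$.
\item If the label is $\la q,x_i\ra$, then $\gamma$ is a copy vertex with successor
$(v_0,\dots,v_k,\varepsilon)$. It is a \emph{call of $q$ on $ui$}. Its \emph{arguments}
are the values of the configurations $(v_0,\dots,v_{k-1},v_kj)$.
\item If the label is $y_j$, then $\gamma$ is a copy vertex with successor
$(v_0,\dots,v_{k-2},v_{k-1}j)$.
\end{itemize}
Let $\prec$ be the lexicographic order of configurations, where entries are compared
in preorder and proper prefixes come first. Every edge increases $\prec$, so $G_M(s)$
is a local term graph over $s$.

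By induction on $s/u$, a call of $q$ on $u$ with arguments $t_1,\dots,t_m$ has the value
$M_q(s/u)[y_j\leftarrow t_j\mid j\in[m]]$, and the root has the value $M_{q_0}(s)$.
The \emph{signature} of $\gamma$ consists of $q_k$, $v_k$, and, if $k>0$, the arguments
of the call $(v_0,\dots,v_{k-1})$. Configurations at the same node with the same
signature have the same value. A path from the root to $\gamma$ passes through all
prefixes of $\gamma$, so the prefixes of a live configuration are live.

\section{The LIN Property Is Not Sufficient}\label{sec:lin}

We first define the quantity that separates \textbf{LIN} from $\CATTU$.

\begin{definition}
The \emph{width} of a term graph over $s$ is the maximum, over all $u\in V(s)$, of the
number of distinct values of live vertices at $u$. The width of an MTT $M$ on $s$ is that
of $G_M(s)$. A transducer has \emph{bounded width} if one constant bounds its width
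on all inputs.
\end{definition}

Every subtree of the output is the value of a live vertex, so bounded width implies
\textbf{LIN}. Let $s[u\leftarrow x]$ be $s$ with the subtree at $u$ replaced by a
variable $x$, on which calls are left unevaluated. The \emph{dynamic FV property}~\cite{HM}
requires that any two occurrences of $\la q,x\ra$ in $M_{q_0}(s[u\leftarrow x])$ have
equal arguments once $x$ is evaluated as $s/u$.

\begin{lemma}\label{lem:narrow}
\begin{enumerate}
\item If an $\MTTU$ has the dynamic FV property, then all live calls of a state on a
node have the same arguments, and the width is at most $\|M\|$.
\item For every $\tau\in\CATTU$ there is a $K$ such that each $\tau(s)$ is the value of the
root of a local term graph over $s$ of width at most $K$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Turn the calls on $u$ into output vertices whose successors are their argument
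configurations. The root then has the value $M_{q_0}(s[u\leftarrow x])$. A path of
$G_M(s)$ that enters $s/u$ through a call can leave it only through an argument of
that call. So a live call on $u$ stays live, and it is one of the occurrences that the
dynamic FV property compares. Hence the live configurations at a node have at most
$\|M\|$ signatures.

(2) Relabel $s$ by the look-around. At each node $u$, take one vertex for each node of
each right-hand side of the ATT for the label of $u$. An occurrence of an attribute is a
copy vertex. It points to the root of the right-hand side that defines this attribute,
which sits at a child or at the parent of $u$. The part reachable from the output
attribute is acyclic and has boundedly many vertices at each node. \QED
\end{proof}

Consider the MTT $\Mlin$ with input symbols $b,c$ of rank one and $e$ of rank zero,
and with the rules
\[
\begin{array}{lcl}
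\la q,b(x_1)\ra(y_1)&\to& f(\la p,x_1\ra(y_1),\ \la q,x_1\ra(a(y_1)))\\
\la q,c(x_1)\ra(y_1)&\to& f(a(\la p,x_1\ra(y_1)),\ \la q,x_1\ra(y_1))\\
\la q,e\ra(y_1)&\to& f(y_1,e)\\
\la p,b(x_1)\ra(y_1)&\to& \la p,x_1\ra(y_1)\\
\la p,c(x_1)\ra(y_1)&\to& a(\la p,x_1\ra(y_1))\\
\la p,e\ra(y_1)&\to& y_1.
\end{array}
\]
The rules of $q_0$ are those of $q$ with $y_1$ replaced by $e$. State $p$ puts one $a$ on
top of its argument for every remaining $c$. State $q$ collects in its parameter one $a$
for every $b$ that it has read.

For $w=w_1\cdots w_n$ and $0\le i\le n$, let $d_i$ be the number of $b$'s in
$w_1\cdots w_i$ plus the number of $c$'s in $w_{i+1}\cdots w_n$. The translation
$\tlin$ of $\Mlin$ is
\[
\tlin(w(e))=f(a^{d_0}(e),f(a^{d_1}(e),\dots f(a^{d_n}(e),e)\cdots)).
\]
For instance, $w=bcb$ gives the list $1,2,1,2$. Since $0\le d_i\le n$, the output has at
most $2(n+1)$ distinct subtrees. Thus $\tlin$ has \textbf{LIN}.

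Note that $d_i=d_{i-1}+1$ if $w_i=b$, and $d_i=d_{i-1}-1$ if $w_i=c$. We let the $d_i$
climb a long slope and then repeat a smaller pattern many times. A narrow graph has
too little room to rebuild the slope for every repetition, so many repetitions must
share it. The shared part then passes by an entire repetition, where it occupies
one unit of the width. Nesting the pattern uses up the whole width.

For $K\ge1$ let $B=(6K)^{K+3}$, and define the words
\[
W_0=bc,\qquad W_r=b^{H_r}\,(W_{r-1})^B\,c^{H_r}\quad\text{with } H_r=B\,|W_{r-1}|.
\]
Each $W_r$ has as many $b$'s as $c$'s. Its length $N_r$ satisfies $N_r=3H_r=3BN_{r-1}$
for $r\ge1$.

\begin{lemma}\label{lem:lower}
Let $s=W_{K+1}(e)$. Every local term graph over $s$ whose root has the value $\tlin(s)$
has width greater than $K$.
\end{lemma}
\begin{proof}
Assume that the width is at most $K$. Let $n=N_{K+1}$, and identify the nodes of $s$ with
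the \emph{positions} $0,\dots,n$. By locality, the positions visited by a path form an
interval. We say that $m$ is \emph{present} at position $z$ if some live vertex at $z$
has the value $a^m(e)$. At most $K$ numbers are present at each position.

Starting at the root, follow copy edges and second successors of $f$-vertices. This
path, the \emph{spine}, contains $f$-vertices $g_0,\dots,g_n$ in this order. They have
pairwise distinct values, and the first successor of $g_i$ has the value $a^{d_i}(e)$.

Consider an occurrence of $W_r$ at the letters $i+1,\dots,i+N_r$ of the input. Its
\emph{base} is $d_i$. Its \emph{span} is the interval of positions visited by the spine
from $g_i$ to $g_{i+N_r-1}$. The vertices on this part of the spine have the values of
$g_i,\dots,g_{i+N_r-1}$. So disjoint occurrences use disjoint sets of values, and
\begin{equation}\label{eq:overlap}
\text{a position lies in the spans of at most $K$ disjoint occurrences.}
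\end{equation}
Let $\lambda_r=2(6K)^{K+1-r}$.

\begin{claim}
Let $0\le r\le K+1$. If an occurrence of $W_r$ has base $h$ and span $I$ with
$|I|\le\lambda_rN_r$, then at some position of $I$ at least $r$ numbers greater than
$h$ are present.
\end{claim}

The whole input is an occurrence of $W_{K+1}$, and its span has at most
$n+1\le\lambda_{K+1}N_{K+1}$ positions. So the claim yields $K+1$ numbers at one position,
a contradiction. We prove the claim by induction on $r$. For $r=0$ there is nothing to
show.

Let $r\ge1$ and $H=H_r$. The occurrence contains $B$ disjoint occurrences of $W_{r-1}$
between its two slopes. All of them have base $h+H$. Let $I_1,\dots,I_B\subseteq I$ be
their spans, and let $g'_j$ be the first spine vertex of the $j$th one.
By~\eqref{eq:overlap},
\[
\sum_{j\in[B]}|I_j|\le K|I|\le 3K\lambda_rBN_{r-1}=\tfrac{B}{2}\,\lambda_{r-1}N_{r-1}.
\]
Hence at least $B/2$ indices $j$ are \emph{short}, meaning that
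$|I_j|\le\lambda_{r-1}N_{r-1}$.

There are at most $K|I|\le3K\lambda_rH$ pairs $(z,m)$ with $z\in I$ and $m$ present at $z$.
So we can fix $m\in\{h+1,\dots,h+H\}$ that is present at no more than $3K\lambda_r$
positions of $I$. For $j\in[B]$ let $P_j$ be the following path. It starts in $g'_j$,
moves to the first successor, and then follows the unique successors. It stops at the
first vertex that has the value $a^m(e)$ or sits outside $I$. Every vertex of $P_j$
except $g'_j$ has a value $a^{m'}(e)$ with $m\le m'\le h+H$.

The path $P_j$ stops at a position of $I$ where $m$ is present, or at one of the two
positions next to $I$. These are at most $3K\lambda_r+2\le5K\lambda_r$ positions. Therefore
there is a set $J$ of short indices whose paths stop at the same position, with
\[
|J|\ge\frac{B}{10K\lambda_r}\ge\frac{(6K)^{K+3}}{20K(6K)^K}>2K.
\]
Let $z^-$ and $z^+$ be the least and the greatest position of a vertex $g'_j$ with
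$j\in J$. By~\eqref{eq:overlap}, some $j\in J$ has a span $I_j$ that contains neither
$z^-$ nor $z^+$. This span is an interval that contains the position of $g'_j$, so it lies
strictly between $z^-$ and $z^+$. By induction, there is a $z\in I_j$ at which $r-1$
numbers greater than $h+H$ are present.

Now take two paths with indices in $J$ that start at $z^-$ and at $z^+$. They stop at the
same position, so one of them visits $z$. It does not do so in its first vertex, because
$z^-<z<z^+$. Thus a number $m'$ with $h<m'\le h+H$ is present at $z$ as well. This gives
$r$ numbers greater than $h$. \QED
\end{proof}

We have $N_{K+1}=2(3B)^{K+1}$, and a relabeling does not change the shape of a tree.
Lemmas~\ref{lem:narrow} and~\ref{lem:lower} therefore give our first theorem.

\begin{theorem}\label{thm:lin}
The translation $\tlin$ is realized by an MTT and has \textbf{LIN}, but
$\tlin\notin\CATTU$. For every $K\ge2$ there is an input of size $2^{O(K^2\log K)}$ on which
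every $\MTTU$ for $\tlin$ has width greater than $K$. In particular, no $\MTTU$ for
$\tlin$ has the dynamic FV property.
\end{theorem}

\section{Bounded Origin Width}\label{sec:origin}

In a term graph over $s$, replace the label $\delta$ of each output vertex at $u$ by the
pair $(\delta,u)$. We call the resulting values \emph{annotated}, and $u$ the
\emph{origin}. The \emph{annotated output} of $M$ on $s$ is the annotated value of the root
of $G_M(s)$.

It does not help to ask for \textbf{LIN} of the annotated output. To see this, replace
every subtree $a(\zeta)$ in the rules of $\Mlin$ by $\la r,x_1\ra(\zeta)$. Here $r$ is a new
state that passes its argument down to the leaf, where it has the rule
$\la r,e\ra(y_1)\to a(y_1)$. The translation is still $\tlin$. All $a$'s now originate
in the leaf, so the annotated output has at most $2|s|+1$ distinct subtrees. We therefore
count for each origin separately.

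\begin{definition}
The \emph{origin width} of $M$ on $s$ is the maximum, over all $u\in V(s)$, of the number
of distinct subtrees of the annotated output whose root has origin $u$. By $\CMTTRBO$
and $\CMTTUBO$ we denote the classes of translations of $\MTTR$s and $\MTTU$s whose origin
width is bounded by a constant.
\end{definition}

We say that an $\MTTU$ is in \emph{normal form} if, for every call of a state $q$ on a
node $u$, the tree $M_q(s/u)$ contains all parameters of $q$ and is not itself a parameter.
Then every argument configuration is reachable from its call, so all configurations are
live.

The normal form is obtained effectively by the nondeleting and nonerasing constructions
of~\cite[Lemmas~6.6 and~7.11]{EM99}, which are recalled in~\cite{HM}. They determine by
look-ahead which parameters occur in $M_q(s/u)$ and whether this tree is a parameter.
Then they drop the unused arguments, and replace each call that merely returns an
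argument by that argument. No output symbol is moved to another input node. Thus the
annotated output is unchanged. Moreover, every new configuration corresponds to a live old
one with the same node, the same value, and the same kind of label.

A configuration can be written into the input tree by labeling the node
$i_1\cdots i_l$ with $(q_l,v_l)$. Since these labels come from a finite set, MSO formulas
can quantify over configurations; compare~\cite{GLN26}. The edges of $G_M(s)$ and the
order $\prec$ are MSO definable. The next lemma is the common source of our two positive
results.

\begin{lemma}\label{lem:merge}
Let $K\ge1$, and let $\approx$ be an MSO definable relation between configurations of an
$\MTTU$ at a common node. Suppose that
\begin{enumerate}
\item related configurations have the same value, and
\item among any $K+1$ configurations at one node, two distinct ones are related.
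\end{enumerate}
Then the translation is in $\CATTU$. If related configurations have the same annotated
value, then an MSO term graph transduction produces the annotated outputs.
\end{lemma}
\begin{proof}
We may assume that $\approx$ is reflexive and symmetric. For $i=1,2,\dots$, let
$\gamma_i(u)$ be the $\prec$-greatest configuration at $u$ that is related to none of
$\gamma_1(u),\dots,\gamma_{i-1}(u)$, as long as there is one. By~(2) we have $i\le K$,
so each $\gamma_i(u)$ is MSO definable from $u$.

For a configuration $\gamma$ at $u$, let $\rep(\gamma)=\gamma_i(u)$ for the least $i$ with
$\gamma\approx\gamma_i(u)$. Then $\gamma$ was a candidate in step $i$, and hence
$\gamma\preceq\rep(\gamma)$.

Form a graph on the configurations $\gamma_i(u)$ by redirecting the root and the target of
every edge through $\rep$. Every edge still increases $\prec$, so the graph is acyclic.
By~(1) and downward induction on $\prec$, each vertex keeps its value. It also keeps its
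annotated value if $\approx$ preserves annotated values.

Name the vertices by the pairs $(u,i)$. The labels and edges are MSO definable, and
therefore so is reachability. Thus we can bypass the copy vertices and delete the vertices
that are not live. The result is an MSO term graph transduction on the relabeled input.
The translation is in $\CATTU$ by~\cite{BE00} and the closure of look-around under
composition. \QED
\end{proof}

As a first application, take a transducer with the dynamic FV property and put it into
normal form. By Lemma~\ref{lem:narrow}(1), we may relate any two configurations at a node
that have the same state and the same last entry. So Lemma~\ref{lem:merge} contains the
result of~\cite{HM} that such a transducer realizes a translation in $\CATTU$.

We now apply the lemma to equality of annotated values. We need that this relation has
few classes and that it is MSO definable.

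\begin{lemma}\label{lem:calls}
Let an $\MTTU$ in normal form have origin width at most $K$ on $s$.
\begin{enumerate}
\item The configurations at a node have at most $K\|M\|$ annotated values.
\item A path of $G_M(s)$ contains at most $K$ calls of a given state on a given node.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $q$ and $u$. The annotated value of a call of $q$ on $u$ is
$T[y_j\leftarrow t_j\mid j\in[m]]$. Here $t_1,\dots,t_m$ are the annotated arguments, and
$T$ is the annotated version of $M_q(s/u)$, which does not depend on the call. As $T$
is not a parameter, the roots of all these values have the same origin. The values are
subtrees of the annotated output, so there are at most $K$ of them.

Since $T$ contains every parameter, the value determines $t_1,\dots,t_m$. Hence there are
at most $K$ annotated argument tuples for $q$ and $u$, and~(1) follows.

After a call on $u$, a path can reach another call on $u$ only through an argument of the
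first one. So the later call has a strictly smaller value, which gives~(2). \QED
\end{proof}

The proof of the next lemma uses crossing sequences. A bound on the visits along each
output path also underlies the tree-to-tree Hennie machines of~\cite{DNP26}.

\begin{lemma}\label{lem:mso}
Let $N$ be given. Suppose that, for all inputs $s$, every path of $G_M(s)$ has at most $N$
vertices at each node. Then equality of the annotated values of two configurations is
effectively MSO definable.
\end{lemma}
\begin{proof}
We encode a path that starts in a configuration $\gamma$ by listing, at each node $u$, its
visits to $u$ in order. For each visit we record the state and the last entry of the
configuration. Unless the path ends there, we also record which successor is taken and
a pointer to the next visit. The pointer consists of a direction (parent, child, or stay)
and an index in $[N]$. This is a labeling over a finite alphabet.

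An MSO formula can check that the pointers form a single chain through all recorded visits,
that this chain respects the order of each list, and that it begins with the node, state,
and last entry of $\gamma$. It can also check that every step is an edge of $G_M(s)$. For
output vertices and calls, this is a condition on two consecutive records. A visit to $ui$
with label $y_j$ must be followed by a visit to $u$ with state $q$ and last entry $vj$,
where $(q,v)$ is the record of the latest earlier visit to $u$. If there is no earlier
visit, then $(q,v)$ is the entry of $\gamma$ at $u$. So MSO formulas can quantify over the
paths that start in $\gamma$.

The \emph{trace} of a path lists the node, the label, and the index of the chosen successor
for each of its output vertices, except for the last vertex of the path. Give the name
$(u,k)$ to the $k$th entry of the trace that has node $u$. The relation
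``$(u',k')$ is the next entry after $(u,k)$'' is MSO definable, by reachability along the
pointers. Two paths have the same trace if and only if they have the same names, with the
same labels and chosen successors, and the same next-entry relation. So equality of traces
is MSO definable.

Finally, $\gamma$ and $\gamma'$ have different annotated values if and only if there are
paths from $\gamma$ and $\gamma'$ that have the same trace and end in output vertices with
different labels or different nodes. \QED
\end{proof}

\begin{theorem}\label{thm:origin}
$\CATTU=\CMTTRBO=\CMTTUBO$. It is decidable whether an $\MTTU$ has bounded origin width.
This is the case if and only if its annotated outputs are those of an MSO term graph
transduction, and such a transduction can then be constructed.
\end{theorem}
\begin{proof}
Put the given $\MTTU$ into normal form. We first decide whether there is a bound $\nu$ on
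the number of calls on one node along one path. Mark one node of the input, and let $M$
put a new unary symbol $\$$ on top of each right-hand side that it uses at the marked node.
Follow this by a nondeterministic top-down transducer that chooses a path from the root
to a leaf and keeps only the symbols $\$$. All configurations are live, so $\nu$ exists if
and only if the composition has a finite range on the regular set of marked inputs.
For compositions of MTTs and nondeterministic top-down transducers, finiteness of the
range is decidable and a finite range is computable~\cite[Theorem~4.5]{DE98}.

If $\nu$ does not exist, then the origin width is unbounded by Lemma~\ref{lem:calls}(2).
Suppose that it exists. Until the next call on $u$, the visits of a path to $u$ move
downwards in one right-hand side. So a path has at most $(\nu+1)\|M\|$ vertices at $u$.
By Lemma~\ref{lem:mso}, the relation $\approx$ of sitting at the same node and having the
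same annotated value is effectively MSO definable.

The origin width is at most the maximal number of $\approx$-classes at a node. Together
with Lemma~\ref{lem:calls}(1), this shows that one of the two is bounded if and only if
the other is. Construct a deterministic bottom-up automaton for the inputs that are labeled
with a node $u$ and with a configuration at $u$ that is $\prec$-greatest in its class.
Then let the automaton guess the configuration instead of reading it. Its accepting runs
on an input with marked node $u$ correspond bijectively to the classes at $u$. Whether the
number of accepting runs of a tree automaton is bounded is decidable~\cite{Sei89}.

If the number of classes is bounded, we find a bound $K$ by testing the corresponding MSO
sentences for $K=1,2,\dots$. Lemma~\ref{lem:merge} then gives an MSO term graph transduction
for the annotated outputs, and it shows $\CMTTUBO\subseteq\CATTU$. Conversely, a term graph
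with at most $k$ vertices at each node yields at most $k$ annotated subtrees for each origin.

It remains to show $\CATTU\subseteq\CMTTRBO$. By~\cite[Theorem~1]{HM}, every translation in
$\CATTU$ is realized by an $\MTTU$ with the FV property, and every MTT with the FV property
has the dynamic FV property~\cite[proof of Lemma~8]{HM}. The FV property requires that the
MTT be nondeleting and that certain subtrees of the right-hand sides \emph{for the same
input symbol} be equal up to a fixed renaming of parameters.

Fix an input $s$. Let $M^\circ$ be the MTT whose rules for the symbol $(\sigma,u)$, with
$u\in V(s)$, are the $\sigma$-rules of $M$ with each output symbol $\delta$ replaced by
$(\delta,u)$. Then $M^\circ$ has the FV property too. On the tree $s$ with each node paired
with its own name, $M^\circ$ computes the annotated values of $M$. By
Lemma~\ref{lem:narrow}(1), the origin width of $M$ is at most $\|M\|$. Finally, the top-down
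part of the look-around can be run in the states of the MTT. This product construction does
not change the annotated output, so look-ahead suffices. \QED
\end{proof}

\section{Boundedly Many Argument Trees}\label{sec:width}

We return to values without origins. Bounded width is weaker than the dynamic FV property
in two respects: a state may receive several different arguments, and nothing tells us
which calls receive the same ones. We show for two classes of transducers that a finite
automaton can nevertheless find enough equal arguments.

\begin{definition}
An $\MTTU$ is \emph{non-copying} if no parameter occurs twice in a right-hand side. It has
\emph{monadic arguments} if every live configuration that is labeled by a parameter has a
monadic value.
\end{definition}

The MTT $\Mlin$ has monadic arguments, so in the next theorem bounded width cannot be
weakened to \textbf{LIN}. The proof encodes words by polynomial registers, as
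in~\cite{SMK18}. It then uses irreducible components as states of an automaton, an idea
that appears for weighted automata in~\cite{BS21}.

\begin{theorem}\label{thm:width}
If an $\MTTU$ of bounded width is non-copying or has monadic arguments, then its translation
is in $\CATTU$.
\end{theorem}
\begin{proof}
The passage to normal form preserves the hypotheses. In normal form, the value of a call of
$q$ on $u$ determines its arguments. So there is a $K$ such that the configurations at any
node have at most $K$ signatures. Let $L$ be the regular set of inputs $s$ that are labeled
with configurations $\gamma_0,\dots,\gamma_K$ at a common node $u$. In every tree of $L$,
two of these have the same signature.

\smallskip\noindent
\emph{Computing the signatures bottom-up.}
At a node $v$ we store $M_q(s/v)$ for all $q$. If $v$ lies on the path from the root to $u$,
we also store the arguments in the signature of each $\gamma_l$. They are written as trees
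over the parameters of the state that $\gamma_l$ has at $v$. At $v=u$ these trees are
$y_1,\dots,y_m$, and at the root they are the arguments themselves. To go from $vi$ to $v$,
we substitute for their parameters the argument subtrees of the call that $\gamma_l$ names
at $v$, evaluated with the stored trees $M_q(s/vi')$.

Call a tree \emph{linear} if no parameter occurs twice in it. Every tree that is used in
computing the signatures is linear. For a non-copying transducer this follows by induction.
For monadic arguments it holds because nothing is deleted: each such tree forms part of a
monadic argument, so it is monadic itself. We therefore store only linear trees, and mark
as undefined every tree that is not linear or is computed from an undefined one.

Write a linear tree in prefix notation. It is determined by the sequence of its parameters,
for which there are finitely many possibilities, and by boundedly many words over $\Delta$
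between them. Substitution concatenates these words. Number the symbols of $\Delta$ from
$1$ to $r$, and represent the $i$th symbol by the matrix
$\left(\begin{smallmatrix}r+1&i\\0&1\end{smallmatrix}\right)$. This embeds $\Delta^*$ into
the integer matrices, with concatenation as multiplication.

We obtain a deterministic bottom-up automaton for $L$ with a finite set $P$ of states, whose
transitions also compute a vector in $\mathbb{C}^d$ as a polynomial function of the vectors
of the children. The states remember the finite parts of the stored trees and of the
signatures. For every accepting $p$ and all $l<l'$ there is a Zariski closed set
$Z_{p,l,l'}\subseteq\mathbb{C}^d$, possibly empty, with the following property: in a tree
that reaches $p$, the signatures of $\gamma_l$ and $\gamma_{l'}$ are equal if and only if the
vector of the tree lies in $Z_{p,l,l'}$.

\smallskip\noindent
\emph{Removing the vectors.}
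Let $X_p$ be the Zariski closure of the set of vectors of the trees that reach $p$. It has
finitely many irreducible components. The polynomial function of a transition from
$p_1,\dots,p_k$ to $p$ maps $X_{p_1}\times\dots\times X_{p_k}$ into $X_p$. A product of
irreducible sets is irreducible, and so is its image. Hence every product of components is
mapped into some component of $X_p$, and we fix one. This defines a deterministic finite
automaton with states $(p,C)$, where $C$ is a component of $X_p$. By induction, the vector
of a tree that reaches $(p,C)$ lies in $C$.

If $p$ is accepting, then $X_p$ is contained in the finite union of the sets $Z_{p,l,l'}$.
So every component $C$ of $X_p$ is contained in one of them, and we assign such a pair
$(l,l')$ to $(p,C)$. Let $\gamma\approx\gamma'$ if they occur as $\gamma_l$ and $\gamma_{l'}$
in a labeling of $s$ that belongs to $L$ and whose state at the root is assigned $(l,l')$.
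This relation is MSO definable. Related configurations have the same signature, and among
any $K+1$ configurations at a node two are related. Now Lemma~\ref{lem:merge} applies. \QED
\end{proof}

\section{Conclusions}

A linear bound on the number of distinct output subtrees does not characterize the
attributed tree translations among the translations of MTTs. Consequently, no normal form
can establish the dynamic FV property for all MTTs with \textbf{LIN}, or even bound the
number of their argument trees. Counting annotated subtrees for each origin does give a
characterization, and it is decidable whether a transducer satisfies it.

Two questions remain. First, we have not proved that \emph{every} MTT of bounded width
realizes a translation in $\CATTU$. By Lemma~\ref{lem:merge}, it would suffice to find
enough equal values by a finite automaton. Our proof of Theorem~\ref{thm:width} does not
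extend to arguments that copy parameters without bound, because it no longer stores them
in finitely many words. Second, Theorem~\ref{thm:origin} decides a property of the
transducer, not of its translation. It remains open whether one can decide that the
translation of an MTT is in $\CATTU$, and whether one can decide the dynamic FV property.

\end{document}
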